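# Vortex Cluster Equilibria in Bose-Einstein Condensates with Arbitrary Charge Imbalance: Existence and Stability

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the particle model for $p$ positive and $q$ negative unit vortices in a harmonically trapped condensate, with $N=p+q\ge2$. We prove that a stationary cluster exists if and only if $(p-q)^2<N$. The equilibria we construct are alternating chains with defects, with one mirror pair of off-axis vortices for each defect. They provide at least $N^{(1/2-o(1))\sqrt N}$ non-congruent equilibria, and for every $N\ge7$ an equilibrium with no rotational symmetry. When $N$ is large and the imbalance is at most a small multiple of $\sqrt N$, we show that they have order $N$ pairs of real eigenvalues.

## 1. Introduction

Atomic Bose-Einstein condensates (BECs) allow small groups of quantized vortices to be prepared and followed in time. Vortices of opposite charge have been observed as dipoles [1, 2] and tripoles [3]. At large chemical potential their motion is described by a particle model, in which each vortex precesses around the trap center and is advected by the others [4]. With both signs present, these effects can balance and produce stationary clusters.

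Barry and Kevrekidis [5] examined such clusters for up to six vortices. Their main result for general $N$ is that the regular polygon with alternating charges is stationary exactly when $N$ is even, and is unstable for $N\ge6$. They also conjectured that every equilibrium is symmetric about the origin. Barry, Hajir and Kevrekidis [6] used generating functions to obtain nested rings and rings around a central vortex, and raised the question of asymmetric states. Dufresne et al. [7] applied computer algebra for $N\le6$ and found a state with four positive and two negative vortices. Necklaces in a circular domain were studied in [8]. As far as we know, all earlier families with unit charges and arbitrarily large $N$ have $|p-q|\le1$, and it was not known which pairs $(p,q)$ can occur.

Our aim is to settle the existence question for every $(p,q)$. We show that the necessary condition $(p-q)^2<p+q$, which follows from a known moment identity, is sufficient (Proposition 4.5). The same construction yields superpolynomially many equilibria (Proposition 4.6). We also prove an instability result for perturbed chains whose positions are not known explicitly (Proposition 4.7).

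Topological methods for vortex equilibria go back to Palmore [9]; see also [10]. The usual compactness condition is that $\sum S_iS_l$ vanishes on no subgroup of vortices, as in O'Neil's work [11]. For unit charges this fails, because the Adler-Moser configurations [12] are in equilibrium at every size when there is no trap. Most of our effort goes into excluding their collapse. We borrow Kontsevich's compactification [13], Tkachenko-type identities [6, 12], the inverse-cube relation of Airault, McKean and Moser [14], and an eigenvalue count of Grillakis-Jones type [15].

Section 2 introduces the model and the chains with defects. Section 3 describes the consequences for small $N$, and Section 4 contains the general results and their proofs. Section 5 collects conclusions and open problems.

## 2. Theoretical Setup

Let $z_1,\dots,z_N\in\mathbb C$ be the distinct positions and $S_i=\pm1$ the charges, with $N\ge2$. After rescaling the precession frequency to one, equations (1)-(2) of [5] read

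$$\dot z_i=\mathrm i\,S_i\nabla_iE,\qquad E=\frac12\sum_i|z_i|^2+\sum_{i<l}S_iS_l\log|z_i-z_l|. \tag{1}$$

The fixed points are the solutions of

$$\bar z_i+\sum_{l\ne i}\frac{S_iS_l}{z_i-z_l}=0,\qquad i=1,\dots,N. \tag{2}$$

We assume $p\ge q$, which is no restriction, and set $d=p-q$. Summing (2) with weights $1$ and $z_i$ gives the known identities (cf. [5, 6, 7])

$$\sum_i z_i=0,\qquad \sum_i|z_i|^2=\frac{N-d^2}{2}. \tag{3}$$

Hence $d^2<N$ is necessary. With $T_n=n(n+1)/2$ the triangular numbers, this condition reads $q>T_{d-1}$.

We look for fixed points that are symmetric in the real axis and whose off-axis vortices are all positive. The vortices on the axis, read from left to right, form a word in the letters $a$ (positive) and $b$ (negative). Number the letters $b$ from $1$ to $q$. We call $g$ a *defect* if the $g$th and $(g+1)$th of them are adjacent.

A word $w$ of length at least two, with defects $g_1<\dots<g_k$, is *admissible* if:

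* **(A1)** it does not contain $aa$, it begins with $a$ or $ba$, and it ends with $a$ or $ab$;
* **(A2)** $g_l-g_i+2>T_{l-i+1}$ for all $i<l$;
* **(A3)** $g_l-g_i+2$ is not a triangular number for any $i<l$.

A fixed point *realizes* $w$ if it consists of the word $w$ on the real axis and exactly $k$ conjugate pairs of positive vortices off the axis. Counting letters gives

$$d=k+1-e, \tag{4}$$

where $e\in\{0,1,2\}$ is the number of ends of $w$ occupied by $b$. Proposition 4.1 below shows that every admissible word is realized.

## 3. Small $N$

### 3.1 $N\le6$

Words without defects give alternating collinear states. Their existence also follows by minimization, in the manner of [16]. The shortest admissible word with a defect is $abba$. It has $(p,q)=(4,2)$, the charge content of the state found in [7].

The pair $(3,1)$ is excluded by (3), but it plays a central role. Without the trap, an equilateral triangle of positive vortices around a negative one is stationary at any size. Such a group can therefore shrink to a point while the energy stays bounded.

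### 3.2 $N=7$ and beyond

The word $abbaba$ gives $(p,q)=(5,3)$. The word $abbabba$ gives $(7,4)$, the smallest possible cluster with $d=3$.

The rings around a central vortex in [6] already lack central symmetry when each ring has an odd number of vortices, but they retain a rotation of odd order. Our states need have no rotational symmetry at all.

**Proposition 3.1.** *If an admissible word has a defect and is not a palindrome, no nontrivial rotation preserves the set of positions of a fixed point realizing it. In particular, Conjecture 3.2 of [5] fails for every $N\ge7$.*

*Proof.* We first show that the positions determine the charges up to a global sign. Suppose $S$ and $S'$ both satisfy (2), and let $I=\{i:S_i=S_i'\}$ and $J=\{i:S_i=-S_i'\}$. Subtracting the two systems shows that $\sum_{l\in J}S_l/(z-z_l)$ vanishes at each $z_i$ with $i\in I$, and likewise with $I$ and $J$ exchanged. If both sets were nonempty, we would have $|I|\le|J|-1$ and $|J|\le|I|-1$, which is absurd.

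A rotation preserving the positions fixes the origin by (3), so it either preserves or reverses all charges. The negative vortices are collinear and the positive ones are not, so it preserves them. It then preserves the real axis, since $q\ge2$. A nontrivial such rotation is the half turn, which forces the word to be a palindrome.

For the last claim, apply Proposition 4.1 to $abbab$, $abbaba$, $abbabab,\dots$ ∎

## 4. Large $N$

### 4.1 The Chain with Defects

**Proposition 4.1.** *Every admissible word is realized by a fixed point.*

We first solve the perturbed problem

$$\bar z_i+\sum_{l\ne i}\frac{S_iS_l+\delta}{z_i-z_l}=0,\qquad 0<\delta<N^{-2}, \tag{5}$$

and then let $\delta\to0$. The argument rests on three lemmas, for which we need some notation.

Let $t$ be a variable commuting with $a$ and $b$. The monomial $t^kv$ stands for the word $v$ together with $k$ conjugate pairs of positive vortices. A group of vortices with total charge $n$ and $\beta$ negative members has size $n+2\beta$. A group of size at least two is *attracting* if $n^2$ is at least its size, that is, if

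$$n(n-1)\ge2\beta .$$

Otherwise it is *repelling*. The sum of $S_iS_l+\delta$ over the pairs in a group is positive if the group is attracting and negative if it is repelling.

A *bracketing* of a monomial $\mu$ of size at least two is defined recursively. It consists of an ordered list of items and at most one factor $t$, with product $\mu$. Each item is a letter or a bracket, and a bracket is a smaller monomial with a bracketing of its own. A list without a factor $t$ must have at least two items. We set

$$D(\mu)=\sum(-1)^{\text{number of brackets}},$$

summed over the bracketings in which all brackets, at every depth, are attracting.

**Lemma 4.2.** *If $t^kw$ is repelling and $D(t^kw)\ne0$, then (5) has a solution consisting of the word $w$ on the axis and $k$ conjugate positive pairs.*

*Proof.* Let $Y$ be the space of such configurations, with the pairs labelled, normalized by $\sum z_i=0$ and $\sum|z_i|^2=1$. On $Y$ put

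$$U=\sum_{i<l}(S_iS_l+\delta)\log|z_i-z_l|,\qquad \Lambda=\sum_{i<l}(S_iS_l+\delta)<0 .$$

For $y\in Y$, $\alpha>0$ and real $x$, the perturbed energy of the configuration $x+\alpha y$ is

$$Nx^2/2+\alpha^2/2+\Lambda\log\alpha+U(y).$$

If $y$ is critical for $U$, then $\sqrt{-\Lambda}\,y$ is critical among mirror-symmetric configurations. By symmetry it solves (5). It remains to show that $U$ has a critical point.

We use the following description from [13, Section 5]. The space $Y$ is the interior of a compact manifold with corners $\bar Y$. Its boundary faces correspond to the proper subsets $C$, with $|C|\ge2$, that can shrink to a point. These are the mirror-symmetric sets with consecutive real members, and the sets in the upper half-plane. The strata are indexed by trees of nested sets, and each open stratum is a product of configuration spaces, one for each vertex. The relative sizes $\rho_C$ are boundary coordinates. Locally, $|z_i-z_l|$ is a smooth positive function times the product of those $\rho_C$ for which $C$ or its mirror image contains $i$ and $l$.

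Consequently, near each boundary point,

$$U=\sum_C\Lambda_C\log\rho_C+\text{a smooth function},$$

where $\Lambda_C>0$ for attracting $C$ and $\Lambda_C<0$ for repelling $C$. Let $\partial_+$ be the union of the attracting faces.

Suppose $U$ has no critical point. Near a boundary point, the field $\sum_C\operatorname{sgn}(\Lambda_C)\rho_C\,\partial/\partial\rho_C$ increases $U$, at the rate $\sum_C|\Lambda_C|+o(1)$. Patch these fields with the gradient in the interior by a partition of unity. We obtain a field $X$ on $Y$ with $XU>0$, such that $X\rho_C$ has the sign of $\Lambda_C$ near the face $C$.

For small $\tau>0$, the compact set $\{\rho_C\ge\tau\text{ for all }C\}$ is a copy of $\bar Y$. Every orbit of $-X$ leaves it, and does so transversally through an attracting face. The flow therefore retracts this copy of $\bar Y$ onto $\partial_+$, so $\chi(\bar Y)-\chi(\partial_+)=0$.

On the other hand, inclusion-exclusion gives

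$$\chi(\bar Y)-\chi(\partial_+)=\sum_{\mathcal T}(-1)^{|\mathcal T|}\chi(Y_{\mathcal T}).$$

Here $\mathcal T$ runs over the trees whose $|\mathcal T|$ non-root vertices are all attracting, and $Y_{\mathcal T}$ is the open stratum, which is homotopy equivalent to its closure.

A vertex in the upper half-plane contributes a factor with a free circle action, so its Euler characteristic is zero. A mirror-symmetric vertex with $m$ children in the upper half-plane contributes a factor homotopy equivalent to the space of $m$ distinct labelled points in a half-plane. Its Euler characteristic is $1$ for $m\le1$ and $0$ for $m\ge2$.

The surviving trees are exactly the bracketings, each with $k!$ labellings of the pairs. The sum thus equals $k!\,D(t^kw)\ne0$, a contradiction. ∎

**Lemma 4.3.** *If $w$ satisfies (A1) and (A2), has length at least two and has $k$ defects, then $t^kw$ is repelling and $D(t^kw)=1$.*

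*Proof.* Consider the formal series

$$A=a+b-\sum_{\mu\text{ attracting}}D(\mu)\mu,\qquad Z=1+a+b+\sum_{\mu\text{ repelling}}D(\mu)\mu .$$

The recursive definition of bracketings gives $(1+t)\sum_{m\ge0}A^m=1+A+\sum_\mu D(\mu)\mu=Z$. Hence

$$Z(1-A)=1+t. \tag{6}$$

We work modulo the ideal spanned by the monomials whose word is not a consecutive subword of $w$. In this quotient, (6) has only one solution with the above terms of size at most one and the above supports. Indeed, at the least size where two solutions differ, $Z-Z'=A-A'$, and the two sides have disjoint supports.

We now exhibit the solution. With $G=(1-tb)^{-1}$, put

$$Z'=(1+b)(1-abG)^{-1}(1+a-tb),$$

$$1-A'=(1+b)^{-1}-G+(1+t)(1+a-tb)^{-1}.$$

Since $G-(1+b)^{-1}=(1+t)bG(1+b)^{-1}$, we have

$$(1+a-tb)(1-A')=(1+t)(1-abG)(1+b)^{-1}.$$

Thus $Z'$ and $A'$ satisfy (6). Their terms of size at most one are $1+a+b$ and $a+b$.

*Support of $A'$.* The powers $b^\beta$ with $\beta\ge2$ are attracting. Every other monomial of size at least two has $\beta$ letters $b$ and either $\beta+1$ factors $t$, or $\beta$ factors $t$ and at least one letter $a$. In both cases $n\ge\beta+1$, so $n(n-1)\ge2\beta$. All these monomials are attracting.

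*Support of $Z'$.* Writing $1+a-tb=(1-abG)(1-tb)+a(1+b)$ gives

$$Z'=1+b-tb-tb^2+(1+b)\sum_{m\ge0}(abG)^m\,a\,(1+b). \tag{7}$$

The monomials $tb$ and $tb^2$ are repelling; they correspond to the tripole and the square of [5]. The last term of (7) is the sum of $t^jv$ over all words $v$ satisfying (A1), each taken once, where $j$ is the number of defects of $v$.

Let $v\ne a$ be such a word that is a subword of $w$. If $j=0$, then $v$ alternates and is repelling. If $j\ge1$, then $v$ has $\beta>T_j$ letters $b$; this is clear for $j=1$ and follows from (A2) for $j\ge2$. By (4), the charge of $t^jv$ satisfies $0\le n\le j+1$. Hence $n(n-1)\le2T_j<2\beta$, and $t^jv$ is repelling.

It follows that $Z=Z'$ in the quotient. The case $v=w$ gives the lemma. ∎

**Lemma 4.4.** *Let $w$ be admissible with $k$ defects. Along any sequence of solutions from Lemma 4.2 with $\delta\to0$, the positions stay bounded and the mutual distances stay bounded below.*

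*Proof.* As in (3), $\sum z_i=0$ and $\sum|z_i|^2\to(N-d^2)/2>0$. The configurations are therefore bounded and do not shrink to a single point.

Suppose some distance tends to zero. Pass to a subsequence along which the positions converge and all ratios of distances converge in $[0,\infty]$. Call a proper subset $C$ with $|C|\ge2$ a *cluster* if its diameter, divided by its distance from the other vortices, tends to zero. Clusters exist, and any two are nested or disjoint. The maximal ones stay at a positive distance from the other vortices.

*Step 1: the charges of a cluster.* Fix $i_0\in C$, multiply (5) by $z_i-z_{i_0}$, and sum over $i\in C$. In the limit, the sum of $S_iS_l$ over the pairs in $C$ vanishes. So $C$ has exactly $n(n-1)/2$ negative members, where $n$ is its charge.

Since $|C|\ge2$, there is at least one negative member. It is real, so $C$ meets its mirror image and hence equals it. If there is exactly one negative member, then $n=2$ and there are three positive ones. We call such a cluster a *tetrad*.

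*Step 2: tetrads.* Let the negative member be at $x$ and the positive ones at $x+s_1$, $x+s_2$, $x+s_3$. Put $\rho=\max|s_i|$ and $P_m=\sum_i s_i^m$. Let $R=O(1)$ be the distance from $x$ to the vortices outside the tetrad, so that $\rho/R\to0$. Equation (5) for a positive member is

$$\bar s_i+\frac{\delta-1}{s_i}+\sum_{l\ne i}\frac{1+\delta}{s_i-s_l}+h(s_i)=0,$$

where

$$h(s)=x+\sum_{l\notin C}\frac{S_l+\delta}{x+s-z_l}=\sum_{m\ge0}h_ms^m,\qquad h_m=O(R^{-m-1}).$$

All $h_m$ and $P_m$ are real. Multiplying by $s_i$, $s_i^2$, $s_i^3$ and summing over $i$ gives

$$6\delta+\sum_i|s_i|^2+h_0P_1+h_1P_2+h_2P_3=O(\rho^4/R^4),$$

$$(1+3\delta)P_1+h_0P_2=O(\rho^3/R^2),$$

$$(1+5\delta)P_2+(1+\delta)P_1^2+2h_0P_3=O(\rho^4/R^2).$$

The second relation gives $P_1=O(\rho^2/R)$. The third then gives $P_2=O(|h_0|\rho^3+\rho^4/R^2)$, and the second improves to $P_1=O(\rho^3/R^2)$. Substituting in the first relation,

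$$6\delta+\sum_i|s_i|^2+h_2P_3=O\!\left(\Big(R|h_0|+\frac\rho R\Big)\frac{\rho^3}{R^3}\right). \tag{8}$$

Since $P_1=o(\rho)$ and $P_2=o(\rho^2)$, Newton's identities give $s_i^3=P_3/3+o(\rho^3)$. Thus $|P_3|\sim3\rho^3$, and any real $s_i$ has the sign of $P_3$.

If $R$ stayed bounded below, (8) would give $\rho^2=O(\rho^3)$, which is impossible. So no maximal cluster is a tetrad, and some cluster has at least two negative members.

*Step 3: larger clusters.* Let $C$ be minimal among the clusters with $r\ge2$ negative members. Let $\epsilon$ be its diameter, and rescale by $1/\epsilon$ about one of its real members. The members converge to distinct points $\zeta$. By minimality, each $\zeta$ is the limit of a single vortex or of a tetrad, so it carries a charge $n_\zeta\in\{1,-1,2\}$.

Summing (5) over the vortices converging to $\zeta$ and multiplying by $\epsilon$ gives

$$\sum_{\zeta'\ne\zeta}\frac{n_{\zeta'}}{\zeta-\zeta'}=0. \tag{9}$$

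Let $\psi=\prod_\zeta(z-\zeta)^{n_\zeta}$ and $u=\psi'/\psi$. Let $\xi_1<\dots<\xi_r$ be the limits of the negative vortices; these are the points of charge $-1$ or $2$. By (9),

$$\frac{\psi''}{\psi}=u'+u^2=\sum_\zeta\frac{n_\zeta(n_\zeta-1)}{(z-\zeta)^2}=2\sum_{m=1}^r\frac1{(z-\xi_m)^2}. \tag{10}$$

At $\xi_1$ write $u=n/s+u_1s+u_2s^2+\cdots$, with $s=z-\xi_1$ and $n=n_{\xi_1}$. The coefficient of $s$ in (10) is

$$2(n+1)u_2=4\sum_{m>1}(\xi_m-\xi_1)^{-3}>0 .$$

Hence $n=2$ and $u_2>0$, so $\xi_1$ is the limit of a tetrad.

For this tetrad, $R$ is comparable to $\epsilon$. Moreover $\epsilon h_0\to0$ by (9), and $\epsilon^3h_2\to u_2$. The right side of (8) is then $o(\rho^3/\epsilon^3)$, while $|h_2P_3|$ is comparable to $\rho^3/\epsilon^3$. Since $\delta>0$, we conclude that $P_3<0$. The tetrad therefore has no real positive member to the right of its negative one.

The function $\psi$ is real on the axis and has a double zero at $\xi_1$. By (10), $|\psi|$ is increasing and convex on $(\xi_1,\xi_2)$, so $\psi$ has no zero in $(\xi_1,\xi_2]$. Thus no positive vortex converges to a point of that interval. It follows that the first two negative members of $C$ are adjacent in $w$. By the same argument, so are the last two.

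By Step 1, $r$ is triangular, so $r\ge3$. We have found two defects $g_i<g_l$ with $g_l-g_i+2=r$, contradicting (A3). ∎

*Proof of Proposition 4.1.* Lemmas 4.2 and 4.3 give solutions of (5) for all small $\delta$. By Lemma 4.4, a subsequence converges without collisions as $\delta\to0$. The limit solves (2) and realizes $w$. ∎

### 4.2 Arbitrary Charge Numbers

**Proposition 4.5.** *Let $p+q\ge2$. A fixed point with $p$ positive and $q$ negative unit vortices exists if and only if $(p-q)^2<p+q$. It can be chosen mirror symmetric, with all vortices of the minority sign on the mirror axis.*

*Proof.* Necessity is (3). For $d\le1$, take an alternating word.

For $d\ge2$, put $k=d-1$, so that $q\ge T_k+1$. By (4), it suffices to find defects $1=g_1<\dots<g_k=T_k$ satisfying (A2) and (A3). We then take the word with $q$ letters $b$, these defects, and $a$ at both ends.

Any sequence with

$$T_i\le g_i\le T_i+i-1 \tag{11}$$

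satisfies (A2). Indeed, for $m=l-i\ge1$,

$$g_l-g_i\ge T_l-T_i-(i-1)=T_{m+1}-1+(m-1)(i-1).$$

We choose $g_i\equiv1\pmod3$ for $i<k$. No triangular number is $2$ modulo $3$, so (A3) holds whenever $l<k$. It remains to ensure that $T_k+2-g_i$ is not triangular for $i<k$.

* For $i=1$, this number is $T_k+1$, which is not triangular.
* For $i=2$, take $g_2=4$. The number $T_k-2$ is not triangular for $k\ge3$.
* For $i=3$, take $g_3=7$. For $k\ge4$, the number $T_k-5$ is triangular only if $k=5$.
* For $i\ge4$, the range (11) contains two integers that are $1$ modulo $3$ and differ by $3$. The corresponding values of $T_k+2-g_i$ are at least $4$ and differ by $3$, so at most one is triangular.

In the remaining case $k=5$, the sequence $(1,4,10,13,15)$ satisfies (A2) and (A3) by inspection. Proposition 4.1 completes the proof. ∎

We call two fixed points *congruent* if an orthogonal map carries one to the other and preserves charges.

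**Proposition 4.6.** *Let $M=\lfloor(q-3-T_{d+1})/3\rfloor$. If $M\ge1$, there are at least $\frac12\binom{M+d}{d+1}$ non-congruent fixed points with charge numbers $(p,q)$. Consequently, there are at least $N^{(1/2-o(1))\sqrt N}$ non-congruent fixed points with $N$ vortices.*

*Proof.* Put $k=d+1$. Let $g_i^0$ be the element of $\{T_i,T_i+1\}$ that is $1$ modulo $3$. This sequence satisfies (11). For $1\le m_1\le\dots\le m_k\le M$, set $g_i=g_i^0+3m_i$. Then (A2) and (A3) hold, and $2\le g_i\le q-2$.

The words with these defects and with $b$ at both ends are admissible, and they have imbalance $d$ by (4). There are $\binom{M+d}{d+1}$ of them. The negative vortices determine the axis, so congruent realizations have the same word up to reversal. This proves the first claim.

Now fix $0<\theta<1$ and take $d=\theta\sqrt N+O(1)$ with the parity of $N$. Then $M\sim(1-\theta^2)N/6$, and

$$\binom{M+d}{d+1}\ge\Big(\frac M{d+1}\Big)^{d+1}=N^{(\theta/2+o(1))\sqrt N}.$$

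Since $\theta<1$ is arbitrary, the second claim follows. ∎

### 4.3 Stability

**Proposition 4.7.** *There are constants $c>0$ and $N_0$ with the following property. Consider a fixed point with $N\ge N_0$ that is symmetric in the real axis, with mirror images having equal charges. Suppose that deleting at most $c\sqrt N$ vortices leaves an alternating chain on the axis. Then the linearization of (1) has at least $cN$ pairs of nonzero real eigenvalues, counted with algebraic multiplicity.*

For a realization of an admissible word, we delete the $2k$ off-axis vortices and one negative vortex from each defect. The proposition therefore applies to every such realization with $3(d+1)\le c\sqrt N$ and $N\ge N_0$.

Define $K_{il}=S_iS_l/(z_i-z_l)^2$ for $l\ne i$, and $K_{ii}=-\sum_{l\ne i}K_{il}$. The proof relies on two lemmas.

**Lemma 4.8.** *If the real symmetric matrix $(K_{il}-\delta_{il})$, restricted to some set of vortices on the axis, has $m$ positive eigenvalues, then the linearization has at least $2m-N$ nonzero real pairs.*

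*Proof.* The linearization is $\dot\zeta=\mathrm iS(\zeta+\mathcal K\zeta)$, where $S=\operatorname{diag}(S_i)$ and $\mathcal K\zeta=\overline{K\zeta}$. Let $W$ be the real $N$-dimensional space of mirror-symmetric displacements. Both $S$ and $\mathcal K$ are symmetric operators on $W$, and $\mathbb C^N=W\oplus\mathrm iW$.

With $\zeta=\xi+\mathrm i\eta$ and $H_\pm=1\pm\mathcal K$ on $W$, we obtain

$$\dot\xi=-SH_-\eta,\qquad \dot\eta=SH_+\xi .$$

The characteristic polynomial is $\det(\lambda^2+SH_-SH_+)$. Up to sign, it is the determinant of the symmetric matrix

$$\begin{pmatrix}SH_-S&\lambda I\\ \lambda I&-H_+\end{pmatrix}.$$

By hypothesis, $\mathcal K>1$ on a subspace of dimension $m$. This matrix therefore has at least $2m$ negative eigenvalues at $\lambda=0$, and it has exactly $N$ for large $\lambda$. At least $2m-N$ of its ordered eigenvalues must vanish at positive values of $\lambda$. The order of a zero of the determinant is at least the dimension of the kernel, which proves the claim. ∎

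Let $x_1<x_2<\cdots$ be the chain and $\mathcal X$ the deleted set. For a chain site $i$, put

$$\sigma_i=\sum_{l\ne i}|z_l-x_i|^{-2},$$

summed over all other vortices. Let $s_m(i)$ and $o_m(i)$ be the sums of $(x_l-x_i)^{-m}$ over the other chain sites of the same and of the opposite sign, respectively.

Fix a small $\varepsilon>0$ and set $c=\varepsilon^2/4$. Call a site *good* if it is not an end of the chain and

$$N\le\varepsilon^2\sigma_i,\qquad \sum_{l\in\mathcal X}|z_l-x_i|^{-1}\le\varepsilon\sqrt{\sigma_i}. \tag{12}$$

All implied constants below are absolute.

**Lemma 4.9.** *For small $\varepsilon$ and large $N$, at least $(1-2\varepsilon)N$ sites are good. At each good site,*

$$K_{ii}=\big(\tfrac12+O(\varepsilon)\big)\sigma_i,\qquad K_{ii}^2=o_4+5s_4+O(\varepsilon\sigma_i^2). \tag{13}$$

*Among any three consecutive good sites, at least one has $s_4\ge\sigma_i^2/6400$.*

*Proof.* By (3), at most $N^{2/3}$ sites lie outside $[-N^{1/6},N^{1/6}]$. Of those inside, at most $2N^{2/3}/\varepsilon+1$ have no right neighbor within distance $\varepsilon N^{-1/2}$. The first condition in (12) thus fails at only $o(N)$ sites.

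Let $l\in\mathcal X$, and let $x_i$ be the $m$th chain site on one side of $\operatorname{Re}z_l$. Then $\sigma_i\ge m|z_l-x_i|^{-2}$. Hence

$$\sum_i\sigma_i^{-1/2}\sum_{l\in\mathcal X}|z_l-x_i|^{-1}\le4|\mathcal X|\sqrt N\le\varepsilon^2N .$$

The second condition therefore fails at no more than $\varepsilon N$ sites. This proves the count.

Let $u=\sum_lS_l/(z-z_l)$. By (2),

$$u^2-S_iu'=2\sum_{S_l=S_i}\frac1{(z-z_l)^2}-2\sum_l\frac{\bar z_l}{z-z_l}.$$

With $y=z-x_i$, expand $S_iu=1/y+\sum_{m\ge0}\kappa_my^m$, where

$$\kappa_m=-\sum_{l\ne i}S_iS_l(z_l-x_i)^{-m-1}.$$

In particular $\kappa_0=-x_i$ and $\kappa_1=K_{ii}$. The coefficients of $y^0$ and $y^2$ give

$$\kappa_0^2+\kappa_1=2\sum_{l\ne i,\ S_l=S_i}(z_l-x_i)^{-2}+2\sum_{l\ne i}\bar z_l(z_l-x_i)^{-1},$$

$$\kappa_1^2+2\kappa_0\kappa_2-\kappa_3=6\sum_{l\ne i,\ S_l=S_i}(z_l-x_i)^{-4}+2\sum_{l\ne i}\bar z_l(z_l-x_i)^{-3}.$$

At a good site, (3), (12) and the Cauchy-Schwarz inequality give

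$$|\kappa_0|\le\varepsilon\sigma_i^{1/2},\qquad |\kappa_2|\le\sigma_i^{3/2},\qquad \Big|\sum_{l\ne i}\bar z_l(z_l-x_i)^{-m}\Big|\le\varepsilon\sigma_i^{(m+1)/2}.$$

The set $\mathcal X$ contributes at most $\varepsilon\sigma_i^{m/2}$ to any sum of $m$th inverse powers. So, up to errors $O(\varepsilon\sigma_i)$, we have $\kappa_1=2s_2$, $\kappa_1=o_2-s_2$ and $\sigma_i=o_2+s_2$. This gives the first part of (13). The second part follows from $\kappa_3=o_4-s_4+O(\varepsilon\sigma_i^2)$.

Let $\ell_i$ be the distance from $x_i$ to its nearest chain neighbor. The alternating series bound gives $o_2-s_2\le2/\ell_i^2$. Hence $\sigma_i\le5/\ell_i^2$ at good sites.

Suppose $i-1$, $i$ and $i+1$ are good. By symmetry we may assume $\ell_i=x_{i+1}-x_i$. If $x_{i+2}-x_i\le4\ell_i$, then $s_4(i)\ge(4\ell_i)^{-4}\ge\sigma_i^2/6400$.

Otherwise $\ell_{i+1}=\ell_i$. The alternating series on the two sides of $x_i$ then give

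$$\frac3{4\ell_i}-\frac1{x_i-x_{i-1}}\le o_1-s_1\le|\kappa_0|+\varepsilon\sqrt{\sigma_i}\le\frac{2\sqrt5\,\varepsilon}{\ell_i}.$$

For small $\varepsilon$ this forces $x_i-x_{i-1}\le2\ell_i$. Hence $s_4(i+1)\ge(3\ell_{i+1})^{-4}\ge\sigma_{i+1}^2/6400$. ∎

*Proof of Proposition 4.7.* On the good sites, define

$$\hat K_{il}=\frac{K_{il}-\delta_{il}}{\sqrt{K_{ii}K_{ll}}}.$$

By (12) and (13), $\operatorname{tr}\hat K\ge(1-O(\varepsilon))N$. Using $2/(K_{ii}K_{ll})\le K_{ii}^{-2}+K_{ll}^{-2}$ and then (13), we obtain

$$\operatorname{tr}\hat K^2\le\sum_{i\text{ good}}\frac{K_{ii}^2+o_4(i)+s_4(i)}{K_{ii}^2}=\sum_{i\text{ good}}\Big(2-\frac{16\,s_4(i)}{\sigma_i^2}+O(\varepsilon)\Big).$$

There are at least $N/4$ disjoint triples of consecutive good sites. Lemma 4.9 therefore gives

$$\operatorname{tr}\hat K^2\le\big(2-\tfrac1{1600}+O(\varepsilon)\big)N .$$

By the Cauchy-Schwarz inequality, the number $m$ of positive eigenvalues of $\hat K$ is at least $(\operatorname{tr}\hat K)^2/\operatorname{tr}\hat K^2$. Thus

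$$2m-N\ge\big(\tfrac1{3200}-O(\varepsilon)\big)N .$$

This exceeds $cN$ once $\varepsilon$ is fixed small enough. Since $\hat K$ and $(K_{il}-\delta_{il})$ have the same inertia on the good sites, Lemma 4.8 completes the proof. ∎

## 5. Conclusions and Future Challenges

We have determined exactly which numbers of positive and negative unit vortices can form a stationary cluster in the particle model. The moment identity (3) is the only obstruction. Beyond the polygons, rings and lines of earlier work, the model has superpolynomially many equilibria, including states without rotational symmetry for every $N\ge7$. For large $N$, those of our states whose imbalance is a small multiple of $\sqrt N$ or less are unstable, with order $N$ real pairs.

Several questions remain open. Our instability result does not cover small $N$ or imbalances close to the threshold $\sqrt N$. We have not shown that the realization of a word is unique or nondegenerate. Nondegeneracy would be the natural first step toward continuing these states to the Gross-Pitaevskii equation. Finally, allowing off-axis pairs of both signs may produce exponentially many equilibria. This would require control of collapsing clusters away from the axis, where the convexity argument of Lemma 4.4 does not apply.
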